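\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\Mbar}{\overline{\mathcal{M}}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\fg}{\mathfrak{g}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title{Open intersection theories and their spectral curves}
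\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H15; Secondary 14H70, 53D45, 81T45}

\begin{abstract}
We study the master equation for chains on moduli spaces of open Riemann surfaces, with the boundary condition used to define open intersection numbers. We prove that its solutions with minimal closed state space are classified by spectral curves, together with finitely many constants of integration. Disks give $x$ and $y$, annuli give $B$, and these data extend uniquely, up to gauge equivalence, to every genus and every number of boundary components. No semisimplicity is assumed. The closed part of the solution is a cohomological field theory computed by topological recursion on the curve, and the open invariants are obtained from it by a Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}

Pandharipande, Solomon and Tessler \cite{PST} defined descendent integrals on moduli spaces of disks and predicted their values in all genera. The prediction was confirmed in \cite{Tes,BT}. These moduli spaces have boundary, and the integrals are made meaningful by the following rule: at a boundary node, one branch is treated as a marked point and the position of the other is forgotten. The same rule appears in open $r$-spin theory \cite{BCT} and in open Gromov--Witten theory with point constraints \cite{ST}.

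Starting from Alexandrov's $W$-constraints \cite{Ale}, Safnuk \cite{Saf} found a topological recursion for open intersection numbers, and proposed to refine them by the number of boundary components. Borot, Kramer and Sch\"uler \cite{BKS} later obtained a recursion of a more standard shape on a reducible curve. The refinement was constructed in \cite{ABT} and identified with the Kontsevich--Penner model in \cite{Wan}. These results concern one example, and they reach topological recursion through a matrix model.

Much more is known for closed surfaces. Semisimple cohomological field theories are classified \cite{Tel}, and they are computed by topological recursion \cite{EO,Eyn,DOSS}. For open surfaces, Alexandrov, Basalaev and Buryak \cite{ABB} gave a Givental-type formula for candidate potentials in all genera. We know of no corresponding classification on the moduli spaces; see \cite{GKT} for a survey.

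Here we prove such a classification. We express the rule above as a master equation for chains, and call its solutions \emph{open theories}. The disk invariants of an open theory define a function $x(y)$. Disks with one interior point define a function $\xi$ with values in the closed state space $(H,\eta)$, and annuli define a function $E$ of two points with a logarithmic singularity. The master equation forces
\begin{equation}\label{eq:intro}
 \Bigl(\frac{\partial}{\partial x_1}+\frac{\partial}{\partial x_2}\Bigr)E(z_1,z_2)=-\eta\bigl(\xi(z_1),\xi(z_2)\bigr).
\end{equation}
This is an integrated form of the Rauch identity for the bidifferential $B=d_1d_2E$. It implies that $\dim H$ is at least the number of zeros of $dx$, and we call the theory \emph{minimal} when equality holds.

Our main result, Theorem~\ref{thm:main}, says that every minimal solution of \eqref{eq:intro} comes from an open theory, unique up to gauge equivalence. In particular, every compact spectral curve with $dy\neq0$ at its ramification points defines open invariants for all genera and all numbers of boundary components. We then compute these invariants. The closed part of the theory obeys topological recursion on $(x,y,B)$ (Theorem~\ref{thm:TR}), and the open part is its Fourier transform (Theorem~\ref{thm:fourier}). The loop equations hold because the open invariants are power series in $y$. Ramification of any order is allowed.

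The master equation is a version of the one in \cite{Zwi,HVZ}, adapted to the rule above; the closed case is treated in \cite{Cos}. The closest precedent for Theorem~\ref{thm:main} is due to Costello and Li \cite{CL}. They showed that disk and annulus amplitudes determine open-closed BCOV theory, because the open and closed obstruction complexes cancel. We use the same idea for chains on moduli spaces. Open-closed structures coming from Calabi--Yau categories and from Lagrangians are studied in \cite{Ulm,HH}. For open intersection numbers themselves the Fourier transform goes back to \cite{Bur,DW}. Our use of Gaussian integrals, and our form of the loop equations, follow \cite{ABDKS1,ABDKS2}.

Two limits should be stated. We classify only minimal theories, although the Fourier formula and the loop equations do not need minimality. Also, we do not prove that the virtual chains of any given symplectic target solve the master equation. The comparison with \cite{PST} is made at the level of numbers.

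Section~\ref{sect:master} sets up the master equation, and Section~\ref{sect:curves} extracts the spectral curve. The classification is proved in Section~\ref{sect:solve}. Section~\ref{sect:fourier} relates open and closed invariants, and Section~\ref{sect:residue} derives the recursion. In Section~\ref{sect:airy} we return to open intersection numbers.

\section{Open Riemann surfaces and the master equation}
\label{sect:master}

Fix a finite set $I$ of boundary labels, and a finite-dimensional complex vector space $H$ with a nondegenerate symmetric form $\eta$.

Our surfaces are compact nodal Riemann surfaces, possibly with boundary. They have numbered interior marked points and an unordered set of boundary marked points. Each interior node carries a ray in the tensor product of its two tangent lines. Genus and boundary circles refer to the smoothing, and each boundary circle has a label in $I$. A surface is stable if its automorphism group is finite. A disk component whose only special point is an interior node is allowed, since its rotations move the ray. It represents a boundary circle shrunk to a point.

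The type $\tau$ of a connected surface consists of its genus $g$, the number $l$ of interior points, and the unordered list $(a_1,k_1),\dots,(a_b,k_b)$ of labels and numbers of marked points of the boundary circles. Put
\[
 n=l+b,\qquad \chi=2g-2+n .
\]
The moduli space $M_\tau$ of stable surfaces of type $\tau$ is a compact real analytic orbifold with corners, of dimension $6g-6+2l+3b+\sum k_j$ \cite{Liu,HVZ}. It is homotopy equivalent to its interior, which is the quotient of a cell by the mapping class group.

We use subanalytic chains with complex coefficients on the coarse spaces \cite[\S9.2]{KS}. They compute singular homology. They admit cross products, push-forwards, and preimages under finite covers and oriented circle bundles. Two $d$-chains that agree outside a set of dimension less than $d$ are equal. In particular, a chain swept out by arcs has zero push-forward under a map that is constant on the arcs. We call such a push-forward \emph{degenerate}. Set
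\[
 \fg=\prod_{\tau:\ n\geq1}\bigl(C_*(M_\tau)\otimes H^{\otimes l}\bigr)_{S_l},
\]
graded by the parity of the dimension of chains. Elements of the completed symmetric algebra of $\fg$ are families of possibly disconnected surfaces. On this algebra we define three kinds of operators.
\begin{itemize}
\item $\Delta_c$ sums over unordered pairs of interior points. It glues the two points, contracts their vectors by $\eta$, and turns the ray at the new node once counterclockwise. Terms containing a component with $n=0$ are discarded.
\item $K_a$ sums over unordered pairs of marked points on circles with label $a$, and glues the two points to a boundary node.
\item $\iota_a$ adds a boundary marked point and moves it once around each circle with label $a$, against the boundary orientation.
\end{itemize}
The paths defining $\iota_a$ are closed. Indeed, since marked points are unordered, the two limits in which the new point meets an old one are the same surface. The commutator
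\[
 \Delta_a=K_a\iota_a-\iota_aK_a
\]
glues a marked point to a point that runs freely along the boundary. This is the rule described in the introduction.

\begin{lemma}\label{lem:relations}
The operators $\partial,\Delta_c,\iota_a,\Delta_a$ anticommute and square to zero. Each $K_a$ commutes with the other $K_{a'}$ and with all of these operators except $\iota_a$.
\end{lemma}

\begin{proof}
Each of $\Delta_c,K_a,\iota_a$ is a preimage followed by a push-forward, so it commutes with $\partial$ in the graded sense. In a composite we may discard the locus where a moving point meets another special point, since it has lower dimension. For the pairs in question the two orders then give the same surfaces, and the orientations differ exactly when two circles are exchanged. This proves the statement about $K_a$ and the relations among $\partial,\Delta_c,\iota_a$. The relations involving $\Delta_a$ follow by taking commutators with $K_a$.
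\end{proof}

For $m\in\CC^I$ put
\[
 D_m=\partial+\Delta_c+\sum_{a\in I}(\Delta_a+m_a\iota_a).
\]
The number $m_a$ plays the role of the invariant of the unstable disk with two marked points. The operator $D_m$ has order two and square zero. Its failure to be a derivation is an odd Lie bracket $\{\,,\}=\{\,,\}_c+\{\,,\}_o$ on $\fg$, which joins two connected surfaces at an interior or a boundary node.

\begin{definition}
An \emph{open theory} is a pair $(m,S)$, with $S\in\fg$ even, such that $D_me^S=0$. Equivalently,
\begin{equation}\label{eq:master}
 D_mS+\tfrac12\{S,S\}=0 .
\end{equation}
\emph{Gauge transformations} are the flows of the vector fields $S\mapsto D_mT+\{S,T\}$, for odd $T\in\fg$.
\end{definition}

Every operation other than $\partial$ increases $\dim M_\tau$, so the gauge transformations come from the action of a pronilpotent group. These operations also increase the dimension of chains. Hence the degree $\deg S_\tau$ of the zero-dimensional part of $S_\tau$ is gauge invariant. We collect these invariants in
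\[
 F(t,p)=\sum_\tau\hbar^{\chi}\,\eta(t^{\otimes l},\deg S_\tau)\prod_{j=1}^bp_{a_j,k_j},\qquad t\in H .
\]
Let $U=\bigsqcup_{a\in I}U_a$ be a union of formal disks, each with coordinate $y$, and let $\cO=\bigoplus_a\CC[[y]]$ be its ring of functions. For points $z_1,\dots,z_N$ of $U$ with coordinates $y_j$, and signs $\eps_j=\pm1$, we substitute
\begin{equation}\label{eq:miwa}
 p_{a,k}=\sum_{j:\ z_j\in U_a}\eps_jy_j^k\qquad(k\geq0).
\end{equation}
This gives
\begin{equation}\label{eq:F}
 F=\sum_{g,l,b}\frac{\hbar^{\chi}}{b!}\sum_{j_1,\dots,j_b}\eps_{j_1}\cdots\eps_{j_b}\,F_{g,l,b}(t;z_{j_1},\dots,z_{j_b}),
\end{equation}
where $F_{g,l,b}$ is a symmetric power series on $U^b$, homogeneous of degree $l$ in $t$. For $b\geq1$ these are the \emph{open invariants}. We write $F_{g,b}=F_{g,0,b}$.

For $b=0$ the space $M_\tau$ is the real blow-up of $\Mbar_{g,n}$ along its boundary, and \eqref{eq:master} involves only $\partial$ and $\Delta_c$. The circles of rays collapse in $\Mbar_{g,n}$, so $n!\,S_\tau$ pushes forward to a cycle. Symmetrizing its class and using $\eta$, we get gauge invariant maps
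\[
 \Omega_{g,n}\colon H^{\otimes n}\to H_*(\Mbar_{g,n}),\qquad n\geq1 .
\]

\begin{proposition}\label{prop:cohft}
The Poincar\'e duals of the $\Omega_{g,n}$ satisfy the gluing axioms of a cohomological field theory.
\end{proposition}

\begin{proof}
Let $\beta$ be a closed form on the source of a gluing map $\nu$. Let $\alpha$ be an angular form of its normal bundle, cut off outside a small tubular neighbourhood. The sum of $\alpha\wedge\beta$ over the local branches of $\nu$ is a smooth form $\gamma$ on the blow-up, and $-d\gamma$ represents $\nu_*\beta$. By Stokes' theorem, the integral of $\nu_*\beta$ over $S_\tau$ equals the integral of $\gamma$ over $-\partial S_\tau=(\Delta_cS+\frac12\{S,S\}_c)_\tau$. Along the circle of rays at a node, only the branches belonging to that node have nonzero integral, and each gives $\beta$. This is the gluing axiom tested against $\beta$.
\end{proof}

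\section{Disks, annuli and spectral curves}
\label{sect:curves}

The types with $\chi\leq0$ are disks, disks with one interior point, and annuli. We record their invariants as
\begin{gather*}
 W=\tfrac12m_ay^2+F_{0,1}\ \text{ on }U_a,\qquad x=W',\\
 \eta(t,v)=F_{0,1,1},\qquad A=F_{0,2},
\end{gather*}
where a prime denotes $d/dy$. Thus $x\in y\cO$, $v\in H\otimes y\cO$, and $A$ is a symmetric series on $U^2$ without constant terms. We call $(x,v,A)$ the \emph{initial data}. \emph{From now on we assume that $x$ does not vanish identically on any $U_a$.}

The interiors of the moduli spaces with $\chi\leq0$ are quotients of cells by finite groups, except for annuli with $k_1,k_2\geq1$. For these the group is virtually infinite cyclic, and the homology is that of a circle. To see a generator of $H^1$, write the annulus as $\{\zeta\zeta'=q,\ |\zeta|,|\zeta'|\leq1\}$, with marked points $\zeta_i$ and $\zeta'_j$ on the two unit circles. Then take
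\[
 \theta=\frac1{2\pi}\Bigl(d\arg q-\frac1{k_1}\sum_id\arg\zeta_i-\frac1{k_2}\sum_jd\arg\zeta_j'\Bigr).
\]
This formula remains valid when $q=0$, with $\arg q$ given by the ray. It also remains valid when trees of disks bubble off the boundary, if points are counted with multiplicity.

\begin{lemma}\label{lem:cardy}
Let $S\in\fg$ be even. The one-dimensional part of $(D_m-\partial)S+\frac12\{S,S\}$ is a cycle. It is a boundary in all types with $\chi\leq0$ if and only if, on each $U_a\times U_{a'}$,
\begin{equation}\label{eq:cardy}
 \eta\bigl(v'(y_1),v'(y_2)\bigr)+x'(y_1)\frac{\partial A}{\partial y_2}+x'(y_2)\frac{\partial A}{\partial y_1}
 =\delta_{aa'}\frac{x'(y_1)-x'(y_2)}{y_1-y_2}.
\end{equation}
\end{lemma}

\begin{proof}
This part is obtained by applying chain maps to the zero-dimensional part of $S$. So it is a cycle, and to find its class we may assume that the zero-dimensional part consists of smooth surfaces. Only annuli with $k_1,k_2\geq1$ matter. We assemble the $\theta$-periods into a symmetric series in the same way that the degrees were assembled into $A$, and apply $\partial_{y_1}\partial_{y_2}$. There are three contributions.

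Joining two disks at an interior node gives a circle of period $1$. This contributes $\eta(v'(y_1),v'(y_2))$.

Next, attach a disk with $i+1$ marked points at a point running around the first circle of an annulus. This moves $i$ coincident points clockwise, so the period is $i/k_1$. The coefficient is that of $y^i$ in $x$, and $m_a\iota_a$ supplies the case $i=1$. If instead the moving point runs around the disk, $\theta$ vanishes. The contribution of both circles is therefore $x'(y_1)\partial_{y_2}A+x'(y_2)\partial_{y_1}A$.

Finally, apply $\Delta_a=K_a\iota_a-\iota_aK_a$ to a single disk. The cycle produced by $\iota_a$ lies in a moduli space of disks, so it bounds, and only $-\iota_aK_a$ contributes. The annuli produced by $K_a$ have generating series $\frac{x(y_1)-x(y_2)}{y_1-y_2}-m_a$. By the previous paragraph $\iota_a$ acts on it as $\partial_{y_1}+\partial_{y_2}$. The result is minus the right side of \eqref{eq:cardy}.
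\end{proof}

So the initial data of an open theory satisfy \eqref{eq:cardy}. Let $\mu=\dim\cO/x'\cO$. The right side of \eqref{eq:cardy} is a nondegenerate tensor in $(\cO/x'\cO)^{\otimes2}$, because on each $U_a$ its matrix in the monomial basis is anti-triangular with nonzero antidiagonal. It follows that
\begin{equation}\label{eq:KS}
 H\to\cO/x'\cO,\qquad h\mapsto\eta(h,v')
\end{equation}
is surjective. We call the data, and the theory, \emph{minimal} if $\dim H=\mu$, so that \eqref{eq:KS} is bijective.

Now put
\[
 \xi=\frac{dv}{dx},\qquad E=\delta_{aa'}\log(y_1-y_2)+A,\qquad B=d_1d_2E .
\]
Then \eqref{eq:cardy} is equivalent to \eqref{eq:intro}, and it implies
\begin{equation}\label{eq:rauch}
 d_1\frac{B}{dx_1}+d_2\frac{B}{dx_2}=-\eta\bigl(d\xi(z_1),d\xi(z_2)\bigr).
\end{equation}
The quadruple $(U,x,y,B)$ is a local spectral curve: $B$ is symmetric, and $B-\delta_{aa'}dy_1dy_2/(y_1-y_2)^2$ is regular. We call a local spectral curve \emph{admissible} if \eqref{eq:rauch} holds for some $(H,\eta)$ of dimension $\mu$ and some $\xi\in H\otimes\frac1{x'}\cO$.

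\begin{proposition}\label{prop:curves}
Every admissible spectral curve comes from minimal initial data satisfying \eqref{eq:cardy}. These data are unique up to an isometry of $H$ and finitely many constants.

Let $C$ be a compact Riemann surface with a meromorphic differential $dx$ and a fundamental bidifferential $B$, and let $y$ be a local coordinate at each zero of $dx$. Then the formal neighbourhood of these zeros is admissible.
\end{proposition}

\begin{proof}
Choose any symmetric $A_0$ without constant terms whose $E_0$ satisfies $d_1d_2E_0=B$. By \eqref{eq:rauch}, the failure of \eqref{eq:intro} on $U_a\times U_{a'}$ has the form $f_{aa'}(z_1)+f_{a'a}(z_2)$, with $x'f_{aa'}$ regular. Subtract $\int_0^{z_1}f_{aa'}\,dx+\int_0^{z_2}f_{a'a}\,dx$ from $A_0$, and put $v=\int_0^z\xi\,dx$. This gives the initial data. By minimality the components of $d\xi$ are independent, so \eqref{eq:rauch} determines $d\xi$ up to isometry. Given $\xi$, the function $E$ is determined up to multiples of $x_1-x_2$ on the components with $a\neq a'$.

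For the second statement, apply the residue theorem to $B(z,z_1)B(z,z_2)/dx(z)$. The residues at $z_1$ and $z_2$ give the left side of \eqref{eq:rauch}. At a zero of $dx$ of order $\mu_a$, expand $B(z,z_1)=\sum_id\xi_i(z_1)\,y^i\,dy$, where $\xi_i$ has a pole of order $i+1$. The residue there is $\sum_{i+j<\mu_a}c_{i+j}\,d\xi_i(z_1)\,d\xi_j(z_2)$ with $c_{\mu_a-1}\neq0$. This has the required form.
\end{proof}

\section{Solving the master equation}
\label{sect:solve}

Let $\fg_{g,n}\subset\fg$ be the product over all types with given $g$ and $n$. We order the pairs $(g,n)$ first by $\chi$ and then by $g$.

The number $\chi$ is additive under $\{\,,\}_c$, whose arguments have $\chi\geq0$. Under $\{\,,\}_o$ it is the sum plus one. On a connected surface, $\Delta_a$ raises $\chi$, while $\Delta_c$ preserves $\chi$ and raises $g$. Therefore $D_m+\{S,\cdot\}$ never lowers $(g,n)$, and the part that preserves $(g,n)$ is
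\[
 d_0=\partial+\sum_am_a\iota_a+\{S^{0},\cdot\}_o+\{S^{1},\cdot\}_c .
\]
Here $S^0$ and $S^1$ are the parts of $S$ on disks with no interior point and with one interior point. If \eqref{eq:master} holds in these types, then $d_0^2=0$.

\begin{lemma}\label{lem:acyclic}
Suppose \eqref{eq:master} holds in all types with $\chi\leq0$, and the initial data are minimal. Then $(\fg_{g,n},d_0)$ is acyclic whenever $2g-2+n>0$.
\end{lemma}

\begin{proof}
We reduce to a calculation at a single puncture. Note that $d_0-\partial$ increases the number of boundary marked points, and that $\fg_{g,n}$ is complete for the resulting filtration. So an inclusion of complexes that is a $\partial$-quasi-isomorphism in each type is a $d_0$-quasi-isomorphism.

\emph{Step 1.} Let $M^0_\tau\subset M_\tau$ be the face on which every boundary circle is cut off by an interior node and lies on its own, possibly nodal, disk. The interiors of $M_\tau^0$ and $M_\tau$ are quotients of cells by the same mapping class group, and smoothing the $b$ nodes induces the identity of that group. So the inclusion is an isomorphism on homology. Chains on the faces $M^0_\tau$ are preserved by $d_0$, and it suffices to show that this subcomplex is acyclic.

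\emph{Step 2.} Let $N_k$ be the moduli space of disks with $k$ boundary marked points, one interior point, and a tangent ray at that point. Put
\[
 P=H\oplus\prod_{a\in I,\ k\geq0}C_*(N_k).
\]
The formula for $d_0$ defines a differential on $P$. Its last term sends $h\in H$ to the chain $\eta(h,S^1)$, with the ray turning through a full circle.

Number the $n$ punctures, that is, the interior points and boundary circles. Then $M^0_\tau$ becomes a bundle with fibre $\prod_jN_{k_j}$ over the real blow-up of $\Mbar_{g,n}$. Pull these bundles back to a finite Galois cover of the base by a compact manifold with corners. Our complex is recovered by taking coinvariants of finite groups, which is exact.

Triangulate the cover, and filter chains by the skeleton over which they lie. This finite filtration is preserved by $d_0$. Over a simplex $s$, a choice of tangent rays at the punctures trivializes all the bundles at once. By the K\"unneth theorem and the first paragraph, the graded piece belonging to $s$ is quasi-isomorphic to the completed tensor product $C_*(s,\partial s)\otimes P^{\otimes n}$. Since $n\geq1$, it is enough to find a continuous contracting homotopy of $P$.

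\emph{Step 3.} The space $N_0$ is a point. For $k\geq1$, the product of the marked points, in the coordinate fixed by the ray, is a homology equivalence $N_k\to S^1$. Denote the class of a point of $N_k$ by $y^k$, and the class of a clockwise loop in $S^1$ by $y^{k-1}dy$. Then
\[
 H_*(P,\partial)=H\oplus\cO\oplus\cO\,dy,
\]
with the first two summands in degree $0$ and the last in degree $1$.

Apply the homological perturbation lemma to $d_0-\partial$. The series converge, and give a continuous homotopy equivalence from $P$ to this space with a new differential. For degree reasons, only the first-order term and the zero-dimensional parts of $S^0$ and $S^1$ contribute to it. Moving $i$ points around the boundary has winding number $i$, and rotating a disk with $k$ marked points has winding number $k$. As in Lemma~\ref{lem:cardy}, the differential is therefore
\[
 H\oplus\cO\to\cO\,dy,\qquad(h,f)\mapsto\eta(h,dv)+f\,dx .
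\]
Because \eqref{eq:KS} is bijective, this map is bijective with continuous inverse.
\end{proof}

\begin{theorem}\label{thm:main}
Taking initial data is a bijection from gauge equivalence classes of minimal open theories to minimal solutions $(x,v,A)$ of \eqref{eq:cardy}. In particular, every admissible spectral curve is the spectral curve of an open theory.
\end{theorem}

\begin{proof}
For any even $S$, the element $\cR=D_mS+\frac12\{S,S\}$ satisfies
\begin{equation}\label{eq:bianchi}
 D_m\cR+\{S,\cR\}=0 .
\end{equation}

\emph{Existence.} Choose $m$ and zero-dimensional chains that realize $(x,v,A)$. We first treat the types with $\chi\leq0$, by induction on $\dim M_\tau$. Their equations involve no other types. If $\cR$ vanishes in smaller dimensions, then $\cR_\tau$ is an odd cycle by \eqref{eq:bianchi}. Its one-dimensional part bounds by Lemma~\ref{lem:cardy}, and $M_\tau$ has no higher homology. So we can make $\cR_\tau$ vanish by adding to $S_\tau$ chains of even positive dimension.

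Now go through the pairs $(g,n)$ with $\chi>0$ in order. If $\cR$ vanishes for earlier pairs, then $d_0\cR_{g,n}=0$ by \eqref{eq:bianchi}. By Lemma~\ref{lem:acyclic}, $\cR_{g,n}=-d_0T$ for an even $T\in\fg_{g,n}$. Adding $T$ to $S$ removes $\cR_{g,n}$ and changes nothing earlier, since $\{T,T\}$ has larger $\chi$.

\emph{Uniqueness.} Let two solutions have the same initial data, and follow the same order. Suppose they first differ in a type with $\chi\leq0$. The difference is an even cycle whose zero-dimensional part has degree zero, so it equals $\partial T$. Suppose instead that they first differ in $\fg_{g,n}$ with $\chi>0$. The difference is $d_0$-closed, so it equals $d_0T$. In both cases the gauge transformation generated by $T$ removes the difference and changes nothing earlier. In each of the two stages the infinite composite converges in the pronilpotent gauge group.

The last assertion follows from Proposition~\ref{prop:curves}.
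\end{proof}

\section{From open to closed intersection numbers}
\label{sect:fourier}

In this section the theory need not be minimal. For $\chi>0$ define
\begin{equation}\label{eq:Fhat}
 \widehat F_{g,l,b}=\frac{(-1)^b}{l!}\sum_{d_1,\dots,d_b\geq0}
 \Bigl\langle\,\prod_{j=1}^b(-\psi_{l+j})^{d_j},\ \Omega_{g,l+b}\Bigl(t^{\otimes l}\otimes\bigotimes_{j=1}^b\partial_x^{d_j}\xi(z_j)\Bigr)\Bigr\rangle .
\end{equation}
These are generating functions of descendent integrals on $\Mbar_{g,n}$. They have poles at the zeros of $dx$.

Let $W_3(y,w)$ be the part of the Taylor series of $W(y+w)$ of order at least three in $w$. For $\eps=\pm1$ put
\begin{align*}
 \cF_\eps f(y)&=\exp\Bigl(-\frac{\eps\hbar}{2x'(y)}\,\partial_w^2\Bigr)\Bigl(e^{\eps W_3(y,w)/\hbar}f(y+w)\Bigr)\Big|_{w=0},\\
 \cI_\eps f&=e^{\eps(W-xy)/\hbar}\,(x')^{-1/2}\,\cF_\eps f .
\end{align*}
Up to a constant, $\cI_\eps f$ is the stationary phase expansion of the Fourier integral $\int e^{\eps(W(w)-xw)/\hbar}f(w)\,dw$ at its critical point $w=y$. The operator $\cF_\eps=1+O(\hbar)$ is a series in $\hbar$ whose coefficients are differential operators.

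Let $V=\prod(y_i-y_j)^{\eps_i\eps_j}$, the product being over pairs $i<j$ on the same disk. Let $\Psi$ be $V$ times the exponential of the terms of \eqref{eq:F} with $b\geq1$ and $\chi\geq0$. Let $\widehat\Psi$ be the same expression with $F_{g,l,b}$ replaced by $\widehat F_{g,l,b}$ whenever $\chi>0$.

\begin{theorem}\label{thm:fourier}
For every open theory, every $N$, and all signs $\eps_j$,
\[
 \widehat\Psi=\cF_{\eps_1}\otimes\cdots\otimes\cF_{\eps_N}\,\Psi ,
\]
where the $j$-th operator acts on $z_j$. In particular, the initial data and the descendent integrals of $\Omega$ determine all open invariants.
\end{theorem}

To prove this we move to a generic point of $U$, where the operators $\Delta_a$ can be conjugated away. Let $\delta_a$ be the derivation that sums over all ways of forgetting one marked point with label $a$ and stabilizing. It is zero on a connected surface if the resulting type is unstable. For formal parameters $\sigma_a$, put $S^\sigma=\exp(\sum_a\sigma_a\delta_a)S$. The invariants of $S^\sigma$ are those of $S$, re-expanded at $y=\sigma_a$, with the terms of unstable type omitted.

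\begin{lemma}\label{lem:shift}
$S^\sigma$ solves the master equation with $m_a=x'(\sigma_a)$.
\end{lemma}

\begin{proof}
Forgetting a point commutes with gluing and with sweeping, except possibly when it makes a component unstable. If the moving point lies on such a component, then after forgetting, the automorphisms of that component act transitively on each boundary arc. So this part of the sweep is degenerate.

It remains to consider a connected surface that would become unstable, but has first been glued to another surface at one of its marked points. A disk with one interior and one boundary point may be glued by $\Delta_c$. Forgetting its boundary point makes the circle of rays degenerate. A disk with three boundary points may be glued by $\Delta_a$ in three ways. Forgetting either remaining point then gives $\iota_a$ of the other surface. There are no other cases, so
\[
 \delta_aD_m-D_m\delta_a=6\,\iota_a\gamma_a .
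\]
Here $\gamma_a$ is the derivation sending the three-pointed disk with label $a$ to $1$, and other connected types to $0$.

We have $6\gamma_aS^\sigma=x''(\sigma_a)=dm_a/d\sigma_a$. Hence $Z=D_me^{S^\sigma}$ satisfies $\partial Z/\partial\sigma_a=\delta_aZ$. It vanishes at $\sigma=0$, and so it vanishes identically.
\end{proof}

For the rest of this section $m_a=x'(\sigma_a)$, and we invert these series. Define $\widehat S$ by
\[
 e^{\widehat S}=\exp\Bigl(-\sum_aK_a/m_a\Bigr)e^{S^\sigma}.
\]
This sum is finite in each type, since a stable surface of given type has a bounded number of nodes. By Lemma~\ref{lem:relations}, $e^{-K_a/m_a}(\Delta_a+m_a\iota_a)e^{K_a/m_a}=m_a\iota_a$. Therefore
\begin{equation}\label{eq:linear}
 \Bigl(\partial+\Delta_c+\sum_am_a\iota_a\Bigr)e^{\widehat S}=0 .
\end{equation}
The parts of $\widehat S$ and $S$ with $b=0$ agree.

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
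We compute the invariants of $\widehat S$ in two ways. We write them in variables $w_j$, related to $y_j$ on $U_a$ by
\begin{equation}\label{eq:w}
 x(y_j)=x(\sigma_a)+m_aw_j .
\end{equation}

\emph{First computation.} Gluing two boundary points either cuts a circle or joins two circles, and it raises $\chi$ by one. So, omitting the label, $K_a$ acts on generating functions as
\[
 \frac\hbar2\sum_k\sum_{i+j=k-2}k\,p_ip_j\frac{\partial}{\partial p_k}
 +\frac\hbar2\sum_{k,k'\geq1}kk'p_{k+k'-2}\frac{\partial^2}{\partial p_k\partial p_{k'}} .
\]
Under the substitution \eqref{eq:miwa}, made with the $w_j$, this operator becomes $V^{-1}\bigl(\frac\hbar2\sum_j\eps_j\partial_{w_j}^2\bigr)V$. This follows from $\sum_j\eps_j\partial_{w_j}^2V=0$ and from
\[
 \sum_{i+j=k-2}p_ip_j=(k-1)\sum_jw_j^{k-2}+\sum_{i\neq j}\eps_i\eps_j\frac{w_i^{k-1}-w_j^{k-1}}{w_i-w_j}.
\]
Up to a factor independent of the $w_j$, the product of $V$ and the generating function of $e^{S^\sigma}$ is $\prod_je^{\eps_jW_3(\sigma,w_j)/\hbar}\,\Psi(\sigma+w)$. In each variable we have
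\[
 \exp\Bigl(-\frac{\eps\hbar}{2m}\partial_w^2\Bigr)\Bigl(e^{\eps W_3(\sigma,w)/\hbar}f(\sigma+w)\Bigr)
 =e^{\eps c(w)/\hbar}\Bigl(\frac m{x'(y)}\Bigr)^{1/2}\cF_\eps f(y),
\]
with $c$ independent of $\hbar$ and $f$. Indeed, the left side is the formal Gaussian integral of $f(\sigma+w')$ with phase $\frac m2(w'-w)^2+W_3(\sigma,w')$. By \eqref{eq:w} the critical point is $\sigma+w'=y$, and the right side is the expansion there.

Now take logarithms and compare powers of $\hbar$. The terms with $\chi>0$ and $b\geq1$ in the generating function of $\widehat S$ sum to
\begin{equation}\label{eq:first}
 \log\bigl(\cF_{\eps_1}\otimes\cdots\otimes\cF_{\eps_N}\Psi\,\big/\,\Psi|_{\hbar=0}\bigr).
\end{equation}
The term of order $\hbar^0$ that is linear in $t$ shows that disks with one interior point have generating series $\widehat v=v(y)-v(\sigma)$. Hence $\partial_w\widehat v=m\,\xi$.

\emph{Second computation.} Fix $(g,n)$ with $\chi>0$. Let $Y$ be the compact moduli space of genus $g$ surfaces with $n$ numbered boundary circles, which may be shrunk to points, and with no marked points and no rays \cite{Liu}. It contains $\Mbar_{g,n}$ as the locus where all circles are shrunk. Let $\pi\colon Y_j\to Y$ be the bundle of points on the $j$-th circle, or of tangent rays if that circle is shrunk. Orient it as in the definition of $\iota_a$. Its Euler class $e_j$ restricts on $\Mbar_{g,n}$ to minus the corresponding $\psi$-class.

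Number the punctures of $\widehat S$ in all possible ways, with the $l$ interior points first, and let $w_j$ count the marked points on circle $j$. Forget marked points and rays, and regard interior points as shrunk circles. This pushes $\widehat S$ forward to a series $f_{l,b}$ of chains on $Y$ with coefficients in $H^{\otimes l}$. All terms of \eqref{eq:linear} other than $\partial\widehat S$ become degenerate, so $f_{l,b}$ is a cycle.

Each marked point on circle $j$ lifts the forgetful map to $Y_j$. Summing over these points gives a chain $Z_j$ on $Y_j$ with $\pi_*Z_j=w_j\partial_{w_j}f_{l,b}$. Only two terms of \eqref{eq:linear} remain nondegenerate after this lift. In one, $\iota_a$ moves the chosen point around circle $j$. In the other, $\Delta_c$ attaches a zero-dimensional chain of disks carrying circle $j$, and each marked point of the disk runs once around the fibre, in the positive direction. Thus
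\[
 \partial Z_j=-\pi^{-1}(C),\qquad C=mw_jf_{l,b}+w_j\,\eta(f_{l+1,b-1},\partial_{w_j}\widehat v\,),
\]
where in $f_{l+1,b-1}$ circle $j$ is replaced by an interior point.

Add to $Z_j$ the disk bundle over $C$. The result is a cycle in the disk bundle of $Y_j$. It is homologous to $\pi_*Z_j$, and its cap product with the Thom class is $[C]$. So $e_j\cap[\pi_*Z_j]=[C]$. Dividing by $mw_j$ and using \eqref{eq:w}, we get
\[
 e_j\cap\partial_{x_j}[f_{l,b}]=[f_{l,b}]+\eta\bigl([f_{l+1,b-1}],\xi(z_j)\bigr).
\]
Since $e_j$ is nilpotent,
\[
 [f_{l,b}]=-\sum_{d\geq0}e_j^d\cap\eta\bigl([f_{l+1,b-1}],\partial_x^d\xi(z_j)\bigr).
\]
Repeat this for each circle, until we reach $[f_{n,0}]=\Omega_{g,n}$. Taking degrees shows that the invariants of $\widehat S$ with $\chi>0$ are the functions \eqref{eq:Fhat}.

Comparison with \eqref{eq:first} proves the identity after Taylor expansion at $y_j=\sigma_a$. The coefficients of both sides are power series in the $y_j$ with the $y_j$ and $y_i-y_j$ inverted, and Taylor expansion is injective on this ring. So the identity holds. The last assertion follows because $\cF_+$ is invertible and $N$ is arbitrary.
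\end{proof}

\section{Residue formulation}
\label{sect:residue}

Set $t=0$, and define the correlators
\[
 \omega_{0,1}=-y\,dx,\qquad\omega_{0,2}=B,\qquad\omega_{g,n}=d_1\cdots d_n\widehat F_{g,0,n}\quad(2g-2+n>0).
\]
Theorem~\ref{thm:fourier} says that their inverse Fourier transform has no poles at the zeros of $dx$. We now turn this into loop equations.

Let $\Tr_a\colon\CC((y))\to\CC((x))$ be the sum over the sheets of $x$ on $U_a$. The next lemma is the one-variable case of the regularity of Saito's higher residue pairing \cite{Sai}.

\begin{lemma}\label{lem:pairing}
For $f,g\in\CC[[y]]$ we have $\Tr_a(\cI_+f\cdot\cI_-g)\in\CC[[x,\hbar]]$.
\end{lemma}

\begin{proof}
Fix a generic $y$ and put $X(w)=x(w)-x(y)$. We claim that
\begin{equation}\label{eq:pairing}
 \cI_+f\cdot\cI_-g=\Res_{w=y}\,g(w)\,(X+\hbar\partial_w)^{-1}f(w)\,dw,
\end{equation}
with the inverse expanded in powers of $\hbar$. By integration by parts, both sides vanish if $f=(X+\hbar\partial_w)h$ or $g=(X-\hbar\partial_w)h$ with $h$ regular at $y$. Both sides are independent of the coordinate $w$, provided $f\,dw$, $g\,dw$ and $X\,dw$ are treated as one-forms. By the Morse lemma we may thus assume that $y=0$ and $X=w$. We can then reduce to $f=g=1$, where both sides equal $1$. This proves the claim.

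Each coefficient of \eqref{eq:pairing} is a finite sum of residues of forms $h(w)\,dw/(x(w)-x)^k$ with $h$ regular. The sum of such a residue over all sheets is the residue at $w=0$ of the expansion in powers of $x$. This is a power series in $x$.
\end{proof}

Let $z^u$ be the point near $z$ with $x(z^u)=x(z)+\hbar u$, understood as a Taylor series. For $\vec z=(z_1,\dots,z_n)$ put
\begin{align*}
 \cT_n(z;\vec z)&=\sum_{g\geq0,\ k\geq1}\frac{\hbar^{2g-2+k+n}}{k!}\int_z^{z^u}\!\!\cdots\int_z^{z^u}\omega_{g,k+n}(\,\cdot\,,\dots,\,\cdot\,,\vec z),\\
 \cW_n(z;\vec z)&=e^{\cT_0(z)}\sum_{\Pi}\ \prod_{J\in\Pi}\cT_{|J|}(z;z_J).
\end{align*}
There are $k$ integrals in the first line, and $\Pi$ runs over the set partitions of $\{1,\dots,n\}$. In the term $(g,k,n)=(0,2,0)$ we replace $B$ by $\widetilde B=B-dx_1dx_2/(x_1-x_2)^2$.

\begin{theorem}\label{thm:W}
For every open theory, every $a\in I$ and every $n\geq0$, the series $\Tr_a\cW_n(z;\vec z)$ has no pole at $x=0$.
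\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:fourier} to two points $z_\pm\in U_a$ with signs $\pm$, and to further points $z_1,\dots,z_N$ with sign $+$. Transforming the latter first, we obtain
\[
 \widehat\Psi=\cF_+\otimes\cF_-\ \frac{G}{y_+-y_-},
\]
where $G$ is a power series in $y_+,y_-,\hbar$ whose coefficients are functions of $z_1,\dots,z_N$. Integration by parts and differentiation of the Fourier integral give
\[
 x\,\cI_\eps f=\cI_\eps(xf+\eps\hbar f'),\qquad\hbar\,\partial_x\cI_+f=-\cI_+(yf).
\]
By the first identity,
\[
 \cK:=(x_+-x_-)\,\cI_+\otimes\cI_-\frac G{y_+-y_-}=\cI_+\otimes\cI_-\,\widetilde G,
\]
where
\[
 \widetilde G=\bigl(x(y_+)-x(y_-)+\hbar\partial_{y_+}+\hbar\partial_{y_-}\bigr)\frac G{y_+-y_-}.
\]
On the diagonal $y_+=y_-$ the two points cancel in \eqref{eq:miwa} and in the remaining factors of $V$. So $G$ is constant along the diagonal, and $(\partial_{y_+}+\partial_{y_-})G$ vanishes there. It follows that $\widetilde G$ is a power series.

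Now set $z_-=z$ and $z_+=z^u$. By the second identity, $\cK$ becomes the restriction of $\cI_+\otimes\cI_-(e^{-uy_+}\widetilde G)$ to the diagonal. Lemma~\ref{lem:pairing}, applied monomial by monomial, shows that $\Tr_a\cK$ has no pole.

On the other hand, we can compute $\cK$ from the definition of $\widehat\Psi$. We have $d(W-xy)=\omega_{0,1}$ and
\[
 \frac{x_+-x_-}{\sqrt{x'(y_+)x'(y_-)}}\,e^{-E(z_+,z_-)+\frac12A(z_+,z_+)+\frac12A(z_-,z_-)}
 =\exp\Bigl(\frac12\int_{z_-}^{z_+}\!\!\int_{z_-}^{z_+}\widetilde B\Bigr).
\]
Every other signed sum over $z_\pm$ is an integral from $z_-$ to $z_+$. Therefore
\[
 \frac{\cK}{\widehat\Psi(z_1,\dots,z_N)}=\sum_{n\geq0}\frac1{n!}\sum_{j_1,\dots,j_n}P_n(z;z_{j_1},\dots,z_{j_n}),
\]
where $P_n$ is symmetric, has no poles at $z_i=z_j$, and satisfies $d_1\cdots d_nP_n=\cW_n$. The sum is finite at each order in $\hbar$.

The polar part of its trace vanishes for every $N$. Let the points consist of $z_1,\dots,z_n$ repeated $N_1,\dots,N_n$ times. Each coefficient of the polar part is then a polynomial in the $N_i$, and it is zero. Its coefficient of $N_1\cdots N_n$ gives the theorem.
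\end{proof}

For $2g-1+n>0$, write
\begin{equation}\label{eq:R}
 [\hbar^{2g+n}]\,\cW_n=u\,e^{-uy}\Bigl(\frac{\omega_{g,n+1}(z,\vec z)}{dx(z)}+\sum_{k\geq1}u^kR_{g,n,k}(z;\vec z)\Bigr).
\end{equation}
The sum over $k$ is finite. Since each integral contributes a factor $\hbar u$, the $R_{g,n,k}$ involve only correlators $\omega_{g',n'}$ with $2g'-2+n'<2g-1+n$.

\begin{theorem}\label{thm:TR}
The correlators of a minimal open theory satisfy
\begin{equation}\label{eq:TRgeneral}
 \omega_{g,n+1}(z_0,\vec z)=-\sum_{a\in I}\Res_{z\to0_a}\sum_{k\geq1}\Bigl((-\partial_y)^k\!\int_{0_a}^zB(z_0,\cdot)\Bigr)R_{g,n,k}(z;\vec z)\,dx(z),
\end{equation}
where $0_a$ is the origin of $U_a$. Suppose each $0_a$ is a simple zero of $dx$, with local involution $z\mapsto\bar z$. Then they satisfy the Eynard--Orantin recursion
\begin{multline}\label{eq:TR}
 \omega_{g,n+1}(z_0,\vec z)=\sum_{a\in I}\Res_{z\to0_a}\frac{\int_{\bar z}^zB(z_0,\cdot)}{2\bigl(\omega_{0,1}(z)-\omega_{0,1}(\bar z)\bigr)}
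 \Bigl[\omega_{g-1,n+2}(z,\bar z,\vec z)\\
 +\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=\vec z}}^{\text{no }\omega_{0,1}}\omega_{g_1,|J_1|+1}(z,J_1)\,\omega_{g_2,|J_2|+1}(\bar z,J_2)\Bigr].
\end{multline}
In all cases the correlators determine every descendent integral of $\Omega$, and hence every open invariant.
\end{theorem}

\begin{proof}
For $z$ near $0_a$, expand $d_{z_0}E(z_0,z)=\sum_{k\geq0}\beta_{a,k}(z_0)y^k$. The form $\beta_{a,k}$ has principal part $dy/y^{k+1}$ at $0_a$ and no other pole. Let $\cV$ be the span of the $\beta_{a,k}$ with $k\geq1$. Every $\omega\in\cV$ satisfies
\begin{equation}\label{eq:projection}
 \omega(z_0)=\sum_a\Res_{z\to0_a}\Bigl(\int_{0_a}^zB(z_0,\cdot)\Bigr)\omega(z).
\end{equation}
Applying $d_{z_0}$ to \eqref{eq:intro} gives
\[
 \sum_{k\geq0}d\Bigl(\frac{\beta_{a,k}}{dx}\Bigr)(z_0)\,y^k+\sum_{k\geq1}\beta_{a,k}(z_0)\frac{ky^{k-1}}{x'(y)}=-\eta\bigl(d\xi(z_0),\xi(z)\bigr).
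\]
By minimality, the components of $\xi$ have linearly independent principal parts. So the negative powers of $y$ show that the components of $d\xi$ lie in $\cV$. The positive powers then show that $\omega\mapsto d(\omega/dx)$ preserves $\cV$. By \eqref{eq:Fhat}, each $\omega_{g,n}$ with $2g-2+n>0$ lies in $\cV^{\otimes n}$.

Theorem~\ref{thm:W} gives $\Res_{z\to0_a}\cW_n\,dx=0$. By \eqref{eq:R} this means that
\[
 \Res_{z\to0_a}\phi\,\omega_{g,n+1}=-\Res_{z\to0_a}\sum_k\bigl((-\partial_y)^k\phi\bigr)R_{g,n,k}\,dx
\]
for $\phi=e^{-uy}$, and hence for every power series $\phi$. Together with \eqref{eq:projection}, this proves \eqref{eq:TRgeneral}.

Now let the zeros be simple. Then $\xi$ has at most simple poles, so all $\partial_x^d\xi$ have regular traces. Denote the bracket in \eqref{eq:TR} by $\cR(z,\bar z)$. Define $\cR(z,z)$ in the same way, using $\widetilde B$ in place of $B(z,z)$. The following congruences hold modulo regular multiples of $dx^2$:
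\[
 2\bigl(y(z)-y(\bar z)\bigr)\,\omega_{g,n+1}(z,\vec z)\,dx\equiv\cR(z,z)+\cR(\bar z,\bar z)\equiv-2\cR(z,\bar z).
\]
The first follows from the coefficients of $u$ and $u^2$ in Theorem~\ref{thm:W}. For the second, note that $\cR(z,z)+\cR(\bar z,\bar z)+2\cR(z,\bar z)$ is a sum of products of traces, each a regular multiple of $dx$. When $(g,n)=(1,0)$ we use instead that the double trace of $B$ differs from $2\,dx_1dx_2/(x_1-x_2)^2$ by a regular multiple of $dx_1dx_2$.

So $\omega_{g,n+1}$ has the same principal part as $\cR(z,\bar z)/(\omega_{0,1}(z)-\omega_{0,1}(\bar z))$. This form is odd under $z\mapsto\bar z$, and \eqref{eq:projection} gives \eqref{eq:TR}.

Finally, the principal parts of the components of all the $\partial_x^d\xi$ are linearly independent. Indeed, where $x$ vanishes to order $r$, the function $\xi$ has poles of order less than $r$, and $\partial_x$ raises the order of a pole by $r$. So the descendent integrals can be read off from \eqref{eq:Fhat}, and Theorem~\ref{thm:fourier} gives the open invariants.
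\end{proof}

\begin{remark}
A recursion of the form \eqref{eq:TRgeneral} is studied in \cite{ABDKS3}, where it is compared with the recursion of Bouchard and Eynard \cite{BE} at higher ramification points. Also, the transformation in Theorem~\ref{thm:fourier}, with equally many signs of each kind, is the Gaussian integral form of the $x$--$y$ swap found in \cite{ABDKS2}. In this sense, exchanging $x$ and $y$ exchanges closed and open Riemann surfaces. Neither comparison is used in our proofs.
\end{remark}

\section{The Airy curve and the $Q$-grading}
\label{sect:airy}

Each $F_{g,b}$ is gauge invariant on its own. So every open theory has a grading by the number of boundary components, of the kind proposed in \cite{Saf}:
\[
 F_Q(s)=\sum_{g\geq0,\ b\geq1}\frac{\hbar^{2g-2+b}\,Q^b}{b!}\,F_{g,b}\big|_{y_1=\dots=y_b=s}.
\]
We check that for the Airy curve and $Q=1$ this is the usual open potential. Take one disk, with an auxiliary coordinate $z$. Let $H=\CC$, $\eta=1$, and
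\begin{equation}\label{eq:airy}
 x=\frac{z^2}2,\qquad y=z-\sum_{d\geq2}\frac{t_d\,z^{2d-1}}{(2d-1)!!},\qquad v=z,\qquad E=\log(z_1-z_2).
\end{equation}
Then $\xi=1/z$ and \eqref{eq:intro} holds, so these data define a minimal open theory.

\begin{proposition}
For the data \eqref{eq:airy}, $F_{Q=1}(s)$ is the generating function $F^o(t_0,t_1,t_2,\dots;s)$ of open intersection numbers \cite{PST,BT}, with genus parameter $\hbar$, at $t_0=t_1=0$.
\end{proposition}

\begin{proof}
The recursion \eqref{eq:TR} on this curve computes the derivatives of the logarithm of the Witten--Kontsevich tau function $\tau_{\mathrm{WK}}$ at $(0,0,t_2,\dots)$ \cite{Eyn,DOSS}. Here $A(z,z)=\log(dz/dy)$. Theorem~\ref{thm:fourier} with $N=1$ therefore says that the formal integral $\int e^{F_{Q=1}(s)-xs/\hbar}\,ds$, normalized like $\cI_+$, equals $z^{-1/2}e^{-z^3/3\hbar}\,\Phi$, where
\[
 \Phi=\exp\Bigl(\sum_d\frac{t_d\,z^{2d+1}}{(2d+1)!!\,\hbar}\Bigr)\,
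 \frac{\tau_{\mathrm{WK}}\bigl(t_d-\hbar\,(2d-1)!!\,z^{-2d-1}\bigr)}{\tau_{\mathrm{WK}}(t)}
\]
is the KdV wave function.

The same formula holds for $F^o$. Indeed, $e^{F^o}$ and $\Phi$ satisfy the same linear evolution equations in $t_1,t_2,\dots$, and these involve neither $s$ nor $z$ \cite[Section~3]{Bur}. When $t_d=0$ for $d\geq1$ we have $F^o=(s^3/6+t_0s)/\hbar$, and both sides are the Airy series in $x-t_0$ \cite[Section~4]{Bur}. Since the formal Fourier transform is invertible, the proposition follows.
\end{proof}

\begin{remark}
When all $t_d$ vanish, the initial data have codimension zero in their moduli spaces, and $D_0$ raises codimension by one. The proof of Theorem~\ref{thm:main} then yields a solution consisting of top-dimensional chains. Since \eqref{eq:TR} gives $\Omega_{0,3}=1$, Proposition~\ref{prop:cohft} shows that $\Omega_{g,n}$ is the fundamental class. In this case Theorem~\ref{thm:TR} is the Witten--Kontsevich theorem \cite{Kon} in its Virasoro form, which was not used in Sections~\ref{sect:master}--\ref{sect:residue}.
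\end{remark}

\end{document}
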